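# Probabilistic Fixed Points of Iterated Random Operators: A Necessary and Sufficient Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many randomized algorithms replace each application of a contraction by a random operator built from $n$ samples. Gupta, Jain and Glynn proved that the iterates concentrate at the fixed point as $n\to\infty$, provided that the operators are consistent, contract with high probability, never expand, and have bounded errors. We replace these hypotheses by one condition on the joint law of the contraction factor and the one-step error. The condition is necessary and sufficient for concentration of all iterations with that law. It follows from a two-sided estimate with absolute constants: the worst limiting probability of an error larger than $\kappa$ lies between $c\,\Psi(C\kappa)^2$ and $\Psi(\kappa/2)$, where $\Psi$ is an explicit one-step functional. No moment assumption is needed, and the exponent $2$ cannot be lowered. We also determine the optimal bound under the original hypotheses.

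## I. Introduction

Consider a contraction $T$ of a metric space $(\mathcal X,\rho)$ with fixed point $x^\star$. When $T$ involves an expectation, it is common to estimate it afresh from $n$ samples at every step. This produces iterates $\hat X^n_{k+1}=\hat T^n_k(\hat X^n_k)$ with errors $E^n_k:=\rho(\hat X^n_k,x^\star)$. The following notion of consistency comes from [1], [2].

**Definition 1.** The point $x^\star$ is a *probabilistic fixed point* if $\lim_{n}\limsup_{k}\mathbb P\{E^n_k>\kappa\}=0$ for all $\kappa>0$ and all initial points.

Gupta, Jain and Glynn [1] study i.i.d. operators satisfying
$$\rho(\hat T^n_k x,\hat T^n_k y)\le\hat\alpha^n_k\rho(x,y)+\hat\zeta^n_k .$$
The triangle inequality then gives
$$E^n_{k+1}\le\hat\alpha^n_kE^n_k+W^n_k,\qquad W^n_k:=\rho(\hat T^n_kx^\star,x^\star)+\hat\zeta^n_k. \tag{1}$$
Their main theorem assumes that $\hat\alpha^n_k\le1$ and $W^n_k\le\bar w$ almost surely, and that $\mathbb P\{\hat\alpha^n_k\le1-\delta,\ W^n_k\le\epsilon\}\ge p$. Put $\beta=\lceil\bar w/\epsilon\rceil$. If $\kappa\ge\epsilon\lceil2/\delta\rceil$ and $p>2\beta/(2\beta+1)$, the theorem gives
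$$\limsup_{k\to\infty}\mathbb P\{E^n_k>\kappa\}\le p^{-\beta}-1. \tag{2}$$
Their remaining hypotheses let $p\to1$ as $n\to\infty$. Here are two examples outside this setting.

*Example 1.* Take a discounted Markov decision problem with finitely many states and actions, and estimate its Bellman operator by importance sampling:
$$[\hat T^n_kv](s)=\min_a\Big\{c(s,a)+\frac\alpha n\sum_{i=1}^n\omega(s,a,Z_{k,i})\,v(g(s,a,Z_{k,i}))\Big\}.$$
Here $\alpha\in(0,1)$, the $Z_{k,i}$ are i.i.d., and the weights $\omega(s,a,Z)\ge0$ have mean one. With unbounded weights, both almost sure bounds can fail for every $n$.

*Example 2.* On $[0,\infty)$, let $\hat T^n_kx=\hat\alpha^n_kx+e^{-s_n}$, where $s_n\to\infty$. The factors are independent, and equal $e^{n/2}$ with probability $1/n$ and $e^{-1}$ otherwise. These operators approximate $Tx=x/e$, and their Lyapunov exponents tend to $-1/2$. Nevertheless, we will see that $0$ is a probabilistic fixed point if and only if $s_n/n\to\infty$. Even exponentially small errors are not enough.

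A general criterion must therefore weigh the factors and the errors against each other. This paper provides one.

### A. Related Work

Stochastic dominance was used for empirical dynamic programming in [2] and developed into a general method in [1]. Gupta and Haskell [3] treat contraction in mean with respect to a divergence, and obtain concentration from Markov's inequality.

With equality in (1), the limiting law is that of a *perpetuity* [4]. Goldie and Maller [5] characterized when a single perpetuity is finite. Definition 1 asks when a sequence of perpetuities tends to zero. Brandt's continuity theorem [6] gives a sufficient condition, requiring the coefficients to converge in law together with their logarithmic moments. Related results in continuous time appear in [7].

The tails of a fixed perpetuity are understood in several separate regimes. These include power tails [8], [9], slowly varying tails [10], and light tails under regular variation hypotheses [11]. For bounded errors and factors at most one, Goldie and Grübel [12] and Hitczenko [13] give general lower and upper bounds. Within their regimes, the asymptotic results are more precise than ours. Here the law changes with $n$, so we need an estimate that is uniform over all laws. We know of no earlier two-sided estimate of this kind.

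Several ideas below are borrowed. The split into a truncated exponential term and a large-jump term follows Fuk and Nagaev [14]. Perpetuities are bounded through maxima of random walks in [15], among other places. Our estimates of occupation times by optional stopping are in the spirit of Erickson [16].

### B. Our Contribution

1. Theorem 1 gives a two-sided tail estimate for every nonzero perpetuity with nonnegative coefficients. It yields the necessary and sufficient condition for a probabilistic fixed point.
2. Theorem 2 gives a simpler criterion for nonexpansive operators, together with an estimate that is sharp up to a constant factor.
3. Theorem 3 gives the optimal replacement for (2), for every $p>0$. Its explicit form depends logarithmically on $\bar w$ and holds at finite times.

Section II states these results, and Section III applies them to Example 1. Section IV and the appendices contain the proofs. Section V concludes.

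## II. Main Results

We use only the following consequence of (1).

**Assumption 1.** For each $n$ there is a pair $(A^{(n)},W^{(n)})$ of $[0,\infty)$-valued random variables, with $\mathbb P\{W^{(n)}>0\}>0$, such that
$$\mathbb P\{E^n_{k+1}>t\mid E^n_k=r\}\le\mathbb P\{A^{(n)}r+W^{(n)}>t\}$$
for every initial point, all $k,t\ge0$, and almost every $r$ under the law of $E^n_k$.

In the setting of [1], one takes the law of $(\hat\alpha^n_k,W^n_k)$, enlarging the error if it vanishes identically. The two coordinates may be dependent. The operators themselves need not be independent or Lipschitz.

Fix one pair $(A,W)$ and i.i.d. copies $(A_k,W_k)_{k\ge1}$. Put $\Pi_0=1$ and
$$\Pi_k=A_1\cdots A_k,\qquad R_k=\sum_{j=1}^k\Pi_{j-1}W_j,\qquad R=\lim_kR_k\in[0,\infty].$$
For $0<\lambda<\kappa$, write $L=\kappa/\lambda$ and $M=(A\lambda+W)/\kappa$. For $\theta>0$, call $(\lambda,\theta)$ *admissible for* $\kappa$ if
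$$\mathbb E\big[\min(A+W/\lambda,\,L)^\theta\big]\le1. \tag{3}$$
With the conventions $1/0=\inf\emptyset=\infty$, define
$$\tau_L(m)=\inf_{0<s\le1}\frac{(2m)^s}{\big(1-\mathbb E[\min(A,L)^s]\big)^+},\qquad J(\lambda,\kappa)=\mathbb E[\tau_L(M);\,M>1],$$
$$\Psi(\kappa)=\min\Big\{1,\ \inf_{(\lambda,\theta)\text{ admissible}}\big[(\lambda/\kappa)^\theta+J(\lambda,\kappa)\big]\Big\}.$$
The first term accounts for a gradual climb from $\lambda$ to $\kappa$. The second accounts for single jumps past $\kappa$, each weighted by a bound on its recovery time. Write $\Psi_n$ for the functional of $(A^{(n)},W^{(n)})$.

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for every nonnegative pair $(A,W)$ with $\mathbb P\{W>0\}>0$ and every $\kappa>0$,*
$$c\,\Psi(C\kappa)^2\le\mathbb P\{R>\kappa\}\le\mathbb P\{R\ge\kappa\}\le\Psi(\kappa/2). \tag{4}$$
*For any sequence of such pairs $(A^{(n)},W^{(n)})$, the following hold.*

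*(a) Under Assumption 1, $\limsup_k\mathbb P\{E^n_k>\kappa\}\le\Psi_n(\kappa/2)$.*

*(b) There are i.i.d. affine operators on $[0,\infty)$ satisfying Assumption 1 for which $\liminf_k\mathbb P\{E^n_k>\kappa\}\ge c\,\Psi_n(C\kappa)^2$.*

*(c) The point $x^\star$ is a probabilistic fixed point of every family of operators satisfying Assumption 1 with these pairs if and only if $\Psi_n(\kappa)\to0$ for every $\kappa>0$.*

*Example 2, continued.* Suppose that $s_n/n\to\infty$, and take $\lambda=e^{-s_n/2}$ and $\theta=1/n$. For large $n$ we have $M<1$, so $J=0$, and
$$\mathbb E[(A+W/\lambda)^\theta]=1+(\sqrt e-2+o(1))/n<1.$$
Thus $\Psi_n(\kappa)\le\kappa^{-1/n}e^{-s_n/(2n)}\to0$.

Conversely, suppose that $s_n\le bn$ along a subsequence, where $b$ is an integer. With probability bounded away from zero, at least $2b+4$ of the first $n$ factors expand. On that event $R\ge\Pi_ne^{-s_n}\ge e^n$.

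*Remark 1.* The exponent $2$ in (4) cannot be lowered, whatever the constants. Let $W=1$, and let $A=b>2$ with probability $q$ and $A=0$ otherwise. Then $\mathbb P\{R>2b\}=q^2$.

For large $b$, a pair admissible for $\kappa=2Cb$ has $\lambda\ge1$. If $b\lambda+1>\kappa$, then $J\ge q$, because $\tau_L\ge1$ on $(1,\infty)$. Otherwise (3) gives $qb^\theta\le1$, and so $(\lambda/\kappa)^\theta\ge q^{\log\kappa/\log b}$. Hence $\liminf_{b\to\infty}\Psi(2Cb)\ge q$, where $q$ may be arbitrarily small.

One choice of $(\lambda,\theta)$ gives a bound that is easy to apply.

**Corollary 1.** *Let Assumption 1 hold, let $\delta\in(0,1)$, and put $B=A^{(n)}+4W^{(n)}/\kappa$. Then*
$$\limsup_{k\to\infty}\mathbb P\{E^n_k>\kappa\}\le\frac7\delta\Big(\mathbb P\{B>1-\delta\}+\mathbb E[\log^+B]\Big).$$

**Proof.** Put $q=\mathbb P\{B>1-\delta\}$. We may assume $q\le\delta/4$. To estimate $\Psi_n(\kappa/2)$, take $\lambda=\kappa/4$, so that $L=2$ and $M=B/2$. The choice $2^\theta=\delta/q$ is admissible, since $(1-\delta)^\theta+q2^\theta\le1$. If $q=0$, every $\theta$ is admissible.

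For $s=1/(1+\log m)$ we have $(2m)^s\le e$. By concavity,
$$1-\mathbb E[\min(A,2)^s]\ge s\big(1-\mathbb E[\min(A,2)]\big)\ge s\delta/2 .$$
Therefore $\Psi_n(\kappa/2)\le q/\delta+(2e/\delta)(q+\mathbb E[\log^+B])$. ∎

### A. Nonexpansive Operators

**Theorem 2.** *Suppose that $A\le1$ almost surely and $\mathbb P\{A<1\}>0$. Put $\phi(y)=1-\mathbb E[A^{1/y}]$ and*
$$I(\kappa)=\mathbb E\left[\frac{\min(W/\kappa,1)}{\phi(1+\log^+(W/\kappa))}\right].$$
*Then, reading $\infty/\infty$ as $1$,*
$$\frac{I(\kappa)}{9+I(\kappa)}\le\mathbb E[\min(R/\kappa,1)]\le e\,I(\kappa).$$
*For such pairs, the condition in Theorem 1(c) is equivalent to $I_n(1)\to0$.*

For $y\ge1$ we have $1-\mathbb E[A]\le y\phi(y)\le\mathbb E[\log(1/A)]$. Suppose that these two bounds stay in a compact subset of $(0,\infty)$ as $n$ varies. The exact condition on the errors is then $\mathbb E[\log(1+W^{(n)})]\to0$.

### B. The Optimal Bound for Bounded Errors

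Let $\Lambda(u)=u$ for $0\le u\le1$, and let $\Lambda(u)=1+\log u$ for $u>1$.

**Theorem 3.** *Let Assumption 1 hold with $A^{(n)}\le1$, $W^{(n)}\le\bar w$ and $\mathbb P\{A^{(n)}\le1-\delta,\ W^{(n)}\le\epsilon\}\ge p$, where $p,\delta\in(0,1]$ and $\epsilon>0$. Suppose that $d:=\kappa-\epsilon/\delta>0$. Let $\Gamma_0,\Gamma_1,\dots$ be i.i.d. with $\mathbb P\{\Gamma_j=i\}=p(1-p)^i$ for $i\ge0$. Then*
$$\limsup_{k\to\infty}\mathbb P\{E^n_k>\kappa\}\le\mathbb P\Big\{\bar w\sum_{j\ge0}(1-\delta)^j\Gamma_j\ge d\Big\}. \tag{5}$$
*If $p,\delta<1$ and $\epsilon\le\bar w$, equality is attained by i.i.d. affine operators. Moreover, for every $k$,*
$$\mathbb P\{E^n_k>\kappa\}\le\frac{1-p}{p\delta}\,\Lambda\Big(\frac{\bar w}d\Big)+\frac{(1-p\delta)^kE^n_0}{d}. \tag{6}$$

Wherever (2) applies, $\bar w/d\le\delta\beta$. The first term of (6) is then at most
$$\frac{1-p}{p}\cdot\frac{\Lambda(\delta\beta)}{\delta}\le\beta\,\frac{1-p}p\le p^{-\beta}-1 .$$
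So the limit of (6) is never worse than (2), and it grows only logarithmically in $\beta$.

## III. Application to Value Iteration with Importance Sampling

We return to Example 1, with the supremum norm and optimal value function $v^*$.

**Theorem 4.** *In Example 1, $v^*$ is a probabilistic fixed point. If the weights have finite moments of order $r>1$, then for each $\kappa>0$,*
$$\limsup_{k\to\infty}\mathbb P\{E^n_k>\kappa\}=O(n^{1-r}).$$

**Proof.** Assumption 1 holds with
$$A^{(n)}=\max_{s,a}\frac\alpha n\sum_{i=1}^n\omega(s,a,Z_{0,i}),\qquad W^{(n)}=\|\hat T^n_0v^*-v^*\|_\infty+\frac1n .$$
Consider the finitely many empirical means of $\omega(s,a,Z)$ and $\omega(s,a,Z)v^*(g(s,a,Z))$. Let $\Delta_n$ be their largest absolute deviation from their expectations. In Corollary 1,
$$B\le\alpha+(1+4/\kappa)\Delta_n+4/(n\kappa).$$
Take $\delta=(1-\alpha)/2$. For large $n$, the bound in the corollary is at most a constant times $\mathbb E[\Delta_n;\Delta_n>u]$, for some $u>0$ independent of $n$. This tends to zero by the law of large numbers in $L^1$.

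With moments of order $r$, we have $\mathbb P\{\Delta_n>v\}=O(n^{1-r}v^{-r})$ uniformly in $v\ge u$. For $r\le2$, this follows from the von Bahr–Esseen bound $\mathbb E[\Delta_n^r]=O(n^{1-r})$ [17]. For $r>2$, it follows from the Fuk–Nagaev bound $\mathbb P\{\Delta_n>v\}=O(n^{1-r}v^{-r}+e^{-c'nv^2})$ with $c'>0$ [14]. Integrating the tail proves the claim. ∎

## IV. Proofs of the Main Results

### A. Proof Technique

We first dominate the error by the perpetuity $R$. For the upper bound in (4), we truncate the large steps and compare two Markov kernels. For the lower bound, we start from a small tail probability of $R$ and construct a good admissible pair.

Put $\Pi^*=\sup_{k\ge0}\Pi_k$. Given $\lambda<\kappa$, let $M_k=(A_k\lambda+W_k)/\kappa$ and
$$(\tilde A_k,\tilde W_k)=\frac{(A_k,W_k)}{\max(M_k,1)},\qquad V_k=\tilde A_k+\frac{\tilde W_k}\lambda=\min\Big(A_k+\frac{W_k}\lambda,L\Big).$$
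Let $G_0=1$ and $G_k=V_1\cdots V_k$. Define $\tilde\Pi_k,\tilde R_k,\tilde R$ from the truncated pairs. Admissibility means $\mathbb E[V_1^\theta]\le1$.

### B. Dominating the Error with a Perpetuity

**Proposition 1.** *Let Assumption 1 hold, and take $(A,W)=(A^{(n)},W^{(n)})$. Then $E^n_k$ is stochastically dominated by $R_k+\Pi_kE^n_0$, and*
$$\limsup_k\mathbb P\{E^n_k>\kappa\}\le\mathbb P\{R\ge\kappa\}.$$
*For the operators $x\mapsto A_kx+W_k$ on $[0,\infty)$ with $x^\star=0$, we also have $\liminf_k\mathbb P\{E^n_k>\kappa\}\ge\mathbb P\{R>\kappa\}$.*

**Proof.** Let $Y_0=E^n_0$ and $Y_k=A_kY_{k-1}+W_k$. The map $r\mapsto\mathbb P\{Ar+W>t\}$ is nondecreasing, so $Y_k$ dominates $E^n_k$ by induction. For the affine operators, $Y_k$ is the error itself. Reversing the first $k$ pairs shows that $Y_k$ has the law of $R_k+\Pi_kY_0$.

It remains to prove that $R_k+\Pi_kY_0\to R$ almost surely. Choose $w>0$ with $\mathbb P\{W>w\}>0$, and let $\eta>0$. On the event that $\Pi_k>\eta$ infinitely often, the conditional Borel–Cantelli lemma gives $\Pi_kW_{k+1}>\eta w$ infinitely often. Hence $\Pi_k\to0$ almost surely on $\{R<\infty\}$, which suffices. ∎

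**Proposition 2.** *If $(\lambda,\theta)$ is admissible for $\kappa$, then $\mathbb P\{R\ge2\kappa\}\le L^{-\theta}+J(\lambda,\kappa)$.*

**Proof.** We have $\tilde A_kr+\tilde W_k\le V_k\max(r,\lambda)$. By induction, $\tilde R_k\le\lambda\max_{j\le k}G_j$. Since $G_k^\theta$ is a nonnegative supermartingale, its maximal inequality gives
$$\mathbb P\{\tilde R>\kappa\}\le L^{-\theta}. \tag{7}$$

Let $Q$ and $\tilde Q$ be the Markov kernels of $r\mapsto A_1r+W_1$ and $r\mapsto\tilde A_1r+\tilde W_1$. Put
$$f(r)=\min\{(r/\kappa-1)^+,1\},\qquad f_j(r)=\tilde Q^jf(r)=\mathbb E[f(\tilde R_j+\tilde\Pi_jr)].$$
We claim that for $r\ge0$ and $m>1$,
$$\sum_{j\ge0}[f_j(mr)-f_j(r)]\le\tau_L(m). \tag{8}$$

Let $\nu$ be the first $j\ge0$ with $\tilde\Pi_jr<2\kappa$. The difference $f(\tilde R_j+\tilde\Pi_jmr)-f(\tilde R_j+\tilde\Pi_jr)$ vanishes for $j<\nu$. For $j\ge\nu$ and $s\in(0,1]$, it is at most
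$$\min(\tilde\Pi_jmr/\kappa,1)\le(2m)^s(\tilde A_{\nu+1}\cdots\tilde A_j)^s .$$
Sum over $j$, apply the strong Markov property at $\nu$, and use $\tilde A_k\le\min(A_k,L)$. The resulting geometric series proves (8).

Now apply (8) at the point $\tilde A_1r+\tilde W_1$ with $m=M_1$, on the event $M_1>1$. This gives
$$\sum_{j\ge0}(Q-\tilde Q)f_j(r)\le J(\lambda,\kappa)\quad\text{for every }r,$$
and all terms are nonnegative. Sum the identity
$$Q^kf-\tilde Q^kf=\sum_{i+j=k-1}Q^i(Q-\tilde Q)f_j$$
over $1\le k\le N$ and evaluate at $0$. We obtain
$$\frac1N\sum_{k=1}^N\mathbb E[f(R_k)]\le\mathbb E[f(\tilde R)]+J(\lambda,\kappa).$$
The left side tends to $\mathbb E[f(R)]\ge\mathbb P\{R\ge2\kappa\}$, where $f(\infty)=1$. By (7), $\mathbb E[f(\tilde R)]\le L^{-\theta}$. ∎

### C. Recovering an Admissible Pair

Fix $K=100$. The next proposition turns a tail bound at one level into bounds on both $R$ and $\Pi^*$ over a whole range of levels.

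**Proposition 3.** *Suppose that $\mathbb P\{W>0\}>0$ and $\mathbb P\{R>t\}\le e^{-2\ell}$, where $t,\ell>0$. Put $t_1=e^{2K}t$. There is $x\ge2K$ such that $U=\max(\Pi^*,e^xR/t_1)$ satisfies*
$$\mathbb P\{U>e^{ax}\}\le2e^{-\ell[a+a(1-a)/4]}\qquad(0\le a\le1), \tag{9}$$
$$\mathbb P\{U>e^x\}\le2e^{-\ell-\ell K/x}. \tag{10}$$

**Proof.** The proof is in Appendix A. ∎

Such bounds control both admissibility and the jump term.

**Proposition 4.** *Let $0<\lambda<\kappa$ and $\theta>0$.*

*(a) Let $H>1$ and $U=\max(\Pi^*,H^2R/\lambda)$. Then $(\lambda,\theta)$ is admissible if*
$$H^{-\theta}+\mathbb E\big[\min(4U,HL)^\theta;\,4U>H\big]<1. \tag{11}$$

*(b) Let $h=1+1/\theta$ and $q=\mathbb P\{\Pi^*+R/\lambda\ge Le^{-2h}\}$. If $(\lambda,\theta)$ is admissible and $q<1$, then $J(\lambda,\kappa)\le60q/(1-q)$.*

**Proof.** The proof is in Appendix B. ∎

### D. Proof of Theorem 1

Proposition 2 gives the upper bound in (4). Parts (a)–(c) follow from (4) and Proposition 1. For the lower bound, we prove that for every integer $\ell\ge0$,
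$$\mathbb P\{R>t\}\le e^{-2\ell}\quad\Longrightarrow\quad\Psi(e^{4K+4}t)\le e^{5K-\ell}. \tag{12}$$
Taking the largest such $\ell$, or letting $\ell\to\infty$ if the probability is zero, gives (4) with $C=e^{4K+4}$ and $c=e^{-10K-2}$.

Since $\Psi\le1$, we may assume $\ell\ge5K$. Take $t_1,x,U$ from Proposition 3, and set
$$\theta=\frac{\ell-K}{x+4},\qquad H=e^{K+K/\theta},\qquad\lambda=H^2t_1e^{-x},\qquad\kappa=e^{4K+4}t .$$
The two definitions of $U$ then agree. Moreover,
$$\log L=x+4-2K/\theta,\qquad L^\theta=e^{\ell-3K}>1,\qquad\theta\le\ell/x\le2\theta. \tag{13}$$

*Step 1: the pair is admissible.* We check (11). First, $H^{-\theta}\le e^{-K}$. Next, $(HL)^\theta=e^{\ell-2K+K\theta}$. By (10) and (13), the event $U>e^x$ therefore contributes at most $2e^{-2K}$ to the expectation.

On the remaining event $H/4<U\le e^x$, write $U=e^{ax}$. Then $ax>16+K/\theta$, and so $K<\ell a\le\ell$. Put $\gamma(a)=a+a(1-a)/8$. Since $ax>16$,
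$$\frac{ax+2}{x+2}\le a+\frac{2(1-a)}x\le\gamma(a).$$
It follows that $(4U)^\theta\le e^{(\ell-K)\gamma(a)}$.

Split this event according to $j<\ell a\le j+1$. Use (9) at $j/\ell$, together with $\gamma(a)\ge a$ and $0\le\gamma'\le9/8$. The contribution is at most
$$2e^{9/8}\sum_{j=K}^{\ell-1}\exp\Big(-\frac{Kj}\ell-\frac{j(\ell-j)}{8\ell}\Big).$$
A summand is at most $e^{-j/16}$ if $j\le\ell/2$, and at most $e^{-K/2}e^{-(\ell-j)/16}$ otherwise. Thus the contribution is at most $7\cdot17\,(e^{-K/16}+e^{-K/2})<1/4$. This proves (11).

*Step 2: the jump term is small.* Let $a=1-(2K+2)/(\theta x)$. By (13), $\ell a\ge\ell-4K-4>0$ and $Le^{-2h}/2>e^{ax}$. Since $\Pi^*+R/\lambda\le2U$, inequality (9) gives
$$q\le\mathbb P\{U>e^{ax}\}\le2e^{4K+4-\ell}\le1/2 .$$
Proposition 4(b) now yields
$$\Psi(\kappa)\le e^{3K-\ell}+240\,e^{4K+4-\ell}\le e^{5K-\ell},$$
which is (12). ∎

### E. Proof of Theorem 2

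By scaling, take $\kappa=1$, and write $I=I(1)$. Put $F(w)=\sum_{j\ge0}\mathbb E[\min(\Pi_jw,1)]$. For $w\le1$, we have $F(w)=w/\phi(1)$.

For $w>1$, let $y=1+\log w$. The inequality $\min(z,1)\le z^{1/y}$ gives $F(w)\le e/\phi(y)$. For a lower bound, let $\sigma$ be the first $j$ with $\Pi_j<e^{-y}$. It is finite almost surely, and optional stopping gives
$$1-e^{-1}\le1-\mathbb E[\Pi_\sigma^{1/y}]=\phi(y)\,\mathbb E\sum_{j<\sigma}\Pi_j^{1/y}\le\phi(y)\,\mathbb E[\sigma].$$
For $j<\sigma$ we have $\Pi_jw\ge e^{-1}$. Hence $F(w)\ge e^{-1}\mathbb E[\sigma]\ge2/(9\phi(y))$.

Let $S_k=\sum_{j=1}^k\min(\Pi_{j-1}W_j,1)$. Since $\mathbb E[S_\infty]=\mathbb E[F(W)]$, we have
$$2I/9\le\mathbb E[S_\infty]\le eI .$$
Also $\min(S_\infty,1)=\min(R,1)$, which proves the upper bound.

Put $\mu=\mathbb E[\min(R,1)]$, and let $\nu$ be the first $j$ with $S_j\ge1$. On $\{\nu<\infty\}$ we have $S_\nu\le2$ and $\Pi_\nu\le1$. The strong Markov property gives
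$$\mathbb E[S_k]\le\mathbb E[S_k;\nu>k]+\mathbb P\{\nu\le k\}(2+\mathbb E[S_k])\le\mu\,(2+\mathbb E[S_k]).$$
Dividing and letting $k\to\infty$ gives $\mu\ge I/(9+I)$. Finally, $I_n(1)\to0$ and the condition in Theorem 1(c) are both equivalent to convergence of the perpetuities to zero in probability. ∎

### F. Proof of Theorem 3

Use independent randomization to shrink the good event to probability exactly $p$. The given pair is then bounded coordinatewise by a pair $(A,W)$ that equals $(1-\delta,\epsilon)$ with probability $p$ and $(1,\bar w)$ otherwise. So Assumption 1 holds with this two-point pair.

Let $\Gamma_j$ count the bad steps that have exactly $j$ good steps before them. These counts are i.i.d. with the stated law, and
$$R=\epsilon/\delta+\bar w\sum_{j\ge0}(1-\delta)^j\Gamma_j .$$
Proposition 1 gives (5).

If $\epsilon\le\bar w$, the two-point pair itself satisfies the hypotheses. By Lévy's theorem [18], a convergent sum of independent discrete variables has no atoms when the product of their largest atom masses is zero. For $p,\delta<1$ this applies to $R$. The two bounds in Proposition 1 then coincide, giving equality in (5).

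By Proposition 1, $\mathbb P\{E^n_k>\kappa\}\le\mathbb P\{R+\Pi_kE^n_0>\kappa\}$. For nonnegative numbers $u_i$, the indicator of $\sum u_i>1$ is at most $\sum\min(u_i,1)$. Since the $\Gamma_j$ are integers, it follows that
$$\mathbb P\{E^n_k>\kappa\}\le\mathbb E[\Gamma_0]\sum_{j\ge0}\min\big((1-\delta)^j\bar w/d,1\big)+\mathbb E[\Pi_k]E^n_0/d .$$
Here $\mathbb E[\Gamma_0]=(1-p)/p$ and $\mathbb E[\Pi_k]=(1-p\delta)^k$. Concavity gives $\delta\min(u,1)\le\Lambda(u)-\Lambda((1-\delta)u)$. By telescoping, the sum is at most $\Lambda(\bar w/d)/\delta$, which proves (6). ∎

## V. Conclusions

We have determined exactly when the one-step law of the contraction factor and a nonzero error guarantees a probabilistic fixed point. The criterion allows expansion, heavy tails, and contraction rates that deteriorate with $n$.

Necessity refers to the class of all iterations with the given law. A particular algorithm may do better, for example through cancellation of errors. The constants in our upper bounds are small, but those in the lower bound of (4) are very large and have not been optimized.

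## Appendix A. Proof of Proposition 3

Restarting the sequence when $\Pi_k$ first exceeds $b$ shows that, for $b\ge1$, $u>0$ and integers $m\ge1$,
$$\mathbb P\{R>bu\}\ge\mathbb P\{\Pi^*>b\}\,\mathbb P\{R\ge u\},\qquad\mathbb P\{\Pi^*>b^m\}\ge\mathbb P\{\Pi^*>b\}^m. \tag{14}$$
Let $\varphi(s)=1-s/2-s^2/2$. Call $x>0$ *feasible* if
$$\mathbb P\{R>t_1e^{-sx}\}\le e^{-\ell\varphi(s)}\quad\text{for all }s\in[0,1].$$
The feasible numbers form an interval containing $(0,2K]$. We claim that there are a feasible $x$ and an $s\in(0,1]$ with
$$sx\ge2K,\qquad\mathbb P\{\Pi^*>e^{sx}\}\le e^{-\ell(2-\varphi(s))}. \tag{15}$$

Suppose first that the interval is bounded. Its supremum $x$ is feasible, by right continuity of the tail of $R$. For $x_i\downarrow x$ with $x_i>x$, choose $s_i$ such that $\mathbb P\{R>t_1e^{-s_ix_i}\}>e^{-\ell\varphi(s_i)}$. The hypothesis on $t$ forces $s_ix_i>2K$. Along a subsequence $s_i\to s$. Then $sx\ge2K$ and
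$$\mathbb P\{R\ge t_1e^{-sx}\}\ge e^{-\ell\varphi(s)}.$$
Since $\mathbb P\{R>t_1\}\le e^{-2\ell}$, the first inequality in (14) gives (15).

Suppose instead that every $x$ is feasible. Taking $s=1/2$ and $x\to\infty$ gives $\mathbb P\{R>0\}<1$. Almost surely some $W_k$ is positive, so we must have $\mathbb P\{A=0\}>0$. Thus $\Pi^*<\infty$ almost surely, and (15) holds with $s=1$ and $x$ large. This proves the claim.

Because $2-\varphi(s)\ge1+s/2\ge1+K/x$, the bounds (15) and $\mathbb P\{R>t_1\}\le e^{-2\ell}$ give (10).

For (9), feasibility and the identity $\varphi(1-a)=a+a(1-a)/2$ give the required bound for $e^xR/t_1$. It remains to show that
$$\mathbb P\{\Pi^*>e^{ax}\}\le e^{-\ell[a+a(1-a)/4]}.$$
This is trivial for $a=0$. For $a\ge s$, it follows from (15), since $a+a(1-a)/4\le1$. For $0<a<s$, use (14) with $m=\lceil s/a\rceil\le(s+a)/a$. The probability is at most $e^{-\ell(2-\varphi(s))/m}$, and
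$$\frac{2-\varphi(s)}m\ge a+a\,\frac{1-a-s(1-s)/2}{s+a}\ge a+\frac{a(1-a)}4 .$$
The last step uses $s(1-s)\le1-a$ and $s+a\le2$. ∎

## Appendix B. Proof of Proposition 4

*(a)* Suppose that the pair is not admissible, so that $\mathbb E[V_1^\theta]>1$. Let $\sigma$ be the first $k$ for which
$$G_k\notin[1/H,H]\quad\text{or}\quad\tilde R_k>\lambda/(2H).$$
Since $\mathbb P\{V_1>1\}>0$, this time is finite almost surely. The submartingale $G^\theta_{k\wedge\sigma}$ is bounded by $(HL)^\theta$. Hence $\mathbb E[G_\sigma^\theta]\ge1$.

For $k<\sigma$, telescoping gives
$$1-\frac{\tilde\Pi_k}{G_k}=\sum_{j=1}^k\frac{\tilde\Pi_{j-1}\tilde W_j}{\lambda G_j}\le\frac{H\tilde R_k}\lambda\le\frac12 .$$
Consequently,
$$G_\sigma\le2\tilde\Pi_{\sigma-1}V_\sigma\le2\Pi^*+2R/\lambda\le4U .$$
If $G_\sigma\ge1/H$, then $G_\sigma>H$ or $R>\lambda/(2H)$. Either alternative implies $4U>H$. Thus $\mathbb E[G_\sigma^\theta]$ is at most the left side of (11), which is a contradiction.

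*(b)* We first compare $\tau_L$ with an exit time. For $m>1$, put $s=1/(2h+\log m)$. Then $2s\le\min(1,\theta)$ and $(2m)^s\le e$. Let
$$Z_k=\prod_{j=1}^k\min(A_j,L)^s,$$
and let $\sigma_m$ be the first time $Z_k$ leaves $[e^{-1/2},e^{1/2}]$. We claim that
$$\tau_L(m)\le60\,\mathbb E[\sigma_m]. \tag{16}$$

We may assume that $\sigma=\sigma_m$ has finite mean. By (3) and Jensen's inequality, $Z_k^2$ is a supermartingale. Thus $\mathbb E[Z_\sigma^2]\le1$, and so
$$1-\mathbb E[Z_\sigma]\ge\tfrac12\mathbb E[(1-Z_\sigma)^2]\ge\tfrac12(1-e^{-1/2})^2 .$$
On the other hand, optional stopping gives
$$1-\mathbb E[Z_\sigma]=(1-\mathbb E[Z_1])\,\mathbb E\sum_{j<\sigma}Z_j\le(1-\mathbb E[Z_1])\,e^{1/2}\,\mathbb E[\sigma].$$
Since $2e^{3/2}(1-e^{-1/2})^{-2}<60$, this proves (16).

Call an index $k\ge1$ *marked* if $M_k>1$ and
$$M_kA_{i+1}\cdots A_{k-1}\ge e^{-2h}\quad\text{for all }0\le i\le k-1,$$
where an empty product equals $1$. Let $N$ be the number of marked indices.

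Suppose that $M_k=m>1$ and $\sigma_m\ge k$. Then $Z_{k-1}/Z_i\ge e^{-1}$ for all $i<k$. Hence $A_{i+1}\cdots A_{k-1}\ge e^{-1/s}=e^{-2h}/m$, and $k$ is marked. For fixed $m$, the event $\{\sigma_m\ge k\}$ depends only on the first $k-1$ pairs, which are independent of $M_k$. Summing over $k$ and using (16) gives
$$\mathbb E[N]\ge J(\lambda,\kappa)/60 .$$

If $k$ is marked, the condition with $i=0$ gives
$$\lambda\Pi^*+R\ge\lambda\Pi_k+\Pi_{k-1}W_k=\kappa M_k\Pi_{k-1}\ge\kappa e^{-2h}.$$
Therefore $\mathbb P\{N\ge1\}\le q$. The first marked index is a stopping time. Every later marked index remains marked for the sequence restarted after that time, because restarting only removes conditions. By the strong Markov property, $\mathbb P\{N\ge j\}\le q^j$ for all $j\ge1$. Thus $\mathbb E[N]\le q/(1-q)$, which proves (b). ∎
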